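\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\def \e {\varepsilon}

\title{Exact results on cliques in graphs without a cycle of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic open problem in generalized Tur\'an theory asks for the maximum number of cliques of order $t$ in an $n$-vertex graph with no cycle of length exactly $k$. We solve it for long cycles. If $k \ge C\sqrt{n}$ for an absolute constant $C$, we determine the maximum exactly for every $t \ge 3$: it is the same as when all cycles of length at least $k$ are forbidden. This range is best possible up to the value of $C$. For fixed $t$, the same formula holds asymptotically whenever $k/\log n \to \infty$, which is optimal up to a factor of about $\log\log n$. For all large $k$ and all $n$ and $t\ge 3$, we also determine the maximum number of cliques of order $t$ in a graph with no cycle of length divisible by $k$.
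\end{abstract}

\section{Introduction}

Erd\H{o}s and Gallai \cite{EG} proved that an $n$-vertex graph with no cycle of length at least $k$ (a $C_{\ge k}$-free graph) has at most $\frac{k-1}{2}(n-1)$ edges. Luo \cite{Luo} extended this bound from edges to cliques, and Chakraborti and Chen \cite{CC} then found the exact answer. To state it, let $N_t(G)$ be the number of copies of $K_t$ in $G$. With $k$ understood, put
$$f_t(n) = q\binom{k-1}{t} + \binom{r}{t}, \qquad \text{where } n = q(k-2)+r \text{ and } 1 \le r \le k-2.$$
A connected graph whose blocks are $q$ copies of $K_{k-1}$ and one $K_r$ has exactly $f_t(n)$ copies of $K_t$.

\begin{theorem} [\cite{CC}] \label{CC}
Let $3 \le t < k$. Every $C_{\ge k}$-free graph $G$ on $n$ vertices satisfies $N_t(G) \le f_t(n)$.
\end{theorem}

The extremal graphs are also classified in \cite{CC}.

Much less is known when only the length $k$ is forbidden. Let $\ex(n,K_t,C_k)$ be the maximum of $N_t(G)$ over all $n$-vertex $C_k$-free graphs. Bollob\'as and Gy\H{o}ri \cite{BG} began the study of this function with $\ex(n,K_3,C_5)$, whose asymptotic value was found only very recently by Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ}. For longer cycles, Gy\H{o}ri and Li \cite{GL}, F\"uredi and \"Ozkahya \cite{FO}, and Alon and Shikhelman \cite{AS} bounded $\ex(n,K_3,C_k)$ in terms of Tur\'an numbers of even cycles. For $k \ge \log n$, the best of these bounds give $O(k^2n)$, which is the right order but does not give the constant. For edges, Woodall \cite{W} showed that forbidding $C_k$ and forbidding $C_{\ge k}$ give the same extremal number when $k \ge (n+3)/2$. This cannot be extended to much shorter odd cycles, because of bipartite graphs.

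Our main result shows that for cliques the two problems agree down to $k$ of order $\sqrt n$. Edges in no copy of $K_t$ do not affect the count, so we write $G^\circ$ for the spanning subgraph of $G$ obtained by deleting them.

\begin{theorem} \label{exact}
There is an absolute constant $C$ such that the following holds whenever $3 \le t < k$ and $k \ge C\sqrt{n}$. If $G$ is a $C_k$-free graph on $n$ vertices, then $N_t(G) \le f_t(n)$. Moreover, equality holds if and only if $G^\circ$ is an extremal graph for Theorem~\ref{CC}.
\end{theorem}

\begin{remark*}
Theorem~\ref{exact} is false with $C=1$, for all $3\le t<k$. Arrange $k+1$ copies of $K_{k-1}$ in a ring, so that consecutive copies share one vertex and all other pairs are disjoint. A cycle that is not inside one copy visits all $k+1$ shared vertices, so the graph is $C_k$-free. It has $n=(k+1)(k-2)<k^2$ vertices and $(k+1)\binom{k-1}{t} > f_t(n)$ copies of $K_t$.
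\end{remark*}

The formula remains asymptotically correct for much shorter cycles.

\begin{theorem} \label{asymp}
Fix $t \ge 3$. If $k \le n$ and $k/\log n \to \infty$, then $\ex(n,K_t,C_k) = (1+o(1))f_t(n)$.
\end{theorem}

\begin{remark*}
The usual deletion argument gives a $t$-uniform hypergraph with girth greater than $k$ and $\Omega_t(n^{1+1/k})$ edges. Turning its edges into cliques shows that the conclusion of Theorem~\ref{asymp} fails for $t< k \le \log n/(t\log\log n)$.
\end{remark*}

Another classical variant forbids a residue class of cycle lengths (see, e.g., \cite{Bol,SV}). Zhao and Peng \cite{ZP} recently studied the number of triangles in graphs with no cycle of length divisible by $5$. We treat all large moduli and all clique sizes, with no restriction on $n$.

\begin{theorem} \label{consec}
Let $k$ be larger than an absolute constant, and let $3 \le t < k$. If $G$ is an $n$-vertex $C_k$-free graph whose cycle lengths do not include $k$ consecutive integers, then $N_t(G) \le f_t(n)$. Moreover, equality holds if and only if $G^\circ$ is an extremal graph for Theorem~\ref{CC}.
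\end{theorem}

\begin{corollary} \label{mod}
Let $m$ be sufficiently large, $i \in \{0,1,2\}$, $k = m+i$ and $3 \le t < k$. The maximum of $N_t(G)$ over all $n$-vertex graphs with no cycle of length $i$ modulo $m$ is $f_t(n)$.
\end{corollary}

Some steps in Sections~\ref{sec:exact} and~\ref{sec:mod} follow the method of Chakraborti and Chen \cite{CC}. They take a minimum counter-example, bound the cliques at each vertex by using that its neighborhood has no long path, and add up the bounds by splitting and Karamata's inequality. The neighborhood step, which we use for Theorem~\ref{consec}, needs only one forbidden length, because a path in a neighborhood lets a cycle grow one vertex at a time. (Ning and Peng \cite{NP} also used neighborhoods to find consecutive cycle lengths.) Our main tool uses a similar growth along every edge. After discarding the edges that lie in few triangles, we set aside a small random set of vertices, in the manner of the reservoirs of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. With these vertices, a long cycle in the rest can be adjusted to length exactly $k$. Near-cliques of order about $k$, which we use for the exact result, also play a central role in the work of Keevash, Long and Skokan \cite{KLS} on cycle-complete Ramsey numbers.

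Section~\ref{sec:asymp} contains the reduction to $C_{\ge k}$-free graphs and the proof of Theorem~\ref{asymp}. We use the reduction again in Section~\ref{sec:exact} to prove Theorem~\ref{exact}. Theorem~\ref{consec} and Corollary~\ref{mod} are deduced in Section~\ref{sec:mod}, and Section~\ref{sec:end} lists some open questions.

\section{Proof of Theorem~\ref{asymp}}
\label{sec:asymp}

We begin with some elementary facts. If $n=q(k-2)+r$ as above, then $f_t(n+1)-f_t(n) = \binom{r}{t-1}$. These increments are periodic in $n$ and non-decreasing over the first period. So a sum of a given number of consecutive increments is smallest when it starts at $n=1$. As $f_t(1)=0$, this gives
\begin{equation} \label{super}
f_t(a)+f_t(b) \le f_t(a+b-1) \qquad \text{for all } a,b\ge 1.
\end{equation}
If $n \ge k$, then $q \ge 1$ and $n\le 2qk$, so
\begin{equation} \label{lower}
n\binom{k-1}{t} \le 2k f_t(n).
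\end{equation}
We also use, without further comment, that $\binom{a}{j} \le (a/b)^j\binom{b}{j}$ for positive integers $a \le b$.

Throughout this section, $0<\e \le 1/4$, the integer $k$ is sufficiently large in terms of $\e$ alone, $3\le t<k$, and
\begin{equation} \label{range}
k \le n \le \exp(\e^3k/100).
\end{equation}

\begin{definition}
A graph is \emph{thick} if each of its edges lies in at least $\e k$ triangles.
\end{definition}

The first step is to pass to a thick subgraph. We need the theorem of Bondy and Simonovits.

\begin{theorem} [\cite{BS}] \label{BS}
An $n$-vertex $C_{2j}$-free graph has at most $100jn^{1+1/j}$ edges.
\end{theorem}

\begin{lemma} \label{clean}
Every $n$-vertex $C_k$-free graph $G$ has a thick spanning subgraph $H$ with $N_t(H) \ge N_t(G) - 20000\e f_t(n)$.
\end{lemma}

\begin{proof}
We may assume that every edge is in a triangle. We bound $e(G)$ by a coloring argument from \cite{AS}. Choose a common neighbor for the ends of each edge. Color each vertex red or blue uniformly at random, and keep the edges whose ends are blue and whose chosen neighbor is red. Some coloring keeps at least $e(G)/8$ edges. The kept edges contain no $C_k$. They also contain no $C_{k-1}$, since a red vertex could be inserted into it. One of these two lengths is even, so Theorem~\ref{BS} and \eqref{range} give $e(G) \le 800kn$.

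Now repeatedly delete an edge that lies in fewer than $\e k$ triangles, until the graph is thick. The number of copies of $K_t$ lost in one step is at most
$$\binom{\lfloor \e k\rfloor}{t-2} \le (2\e)^{t-2}\binom{k-3}{t-2} = \frac{t(t-1)(2\e)^{t-2}}{(k-1)(k-2)}\binom{k-1}{t} \le \frac{12\e}{(k-1)(k-2)}\binom{k-1}{t}.$$
The lemma follows from \eqref{lower}.
\end{proof}

The next lemma is our main tool.

\begin{lemma} \label{main}
Let $H$ be a thick $C_k$-free graph on $n$ vertices. Let $U$ contain each vertex independently with probability $1-\e$. Then, with probability at least $3/4$, both of the following hold.
\begin{enumerate}
\item[(a)] If $n \le \e^3k^2/30$, then $H[U]$ is $C_{\ge k}$-free.
\item[(b)] $N_t(H[U]) \le f_t\left(n+\lfloor 3n/(\e k)\rfloor\right)$.
\end{enumerate}
\end{lemma}

We postpone its proof and first deduce the theorem. By Markov's inequality, with probability at least $1/2$ we have
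\begin{equation} \label{markov}
N_t(H[U]) \ge (1-2t\e)N_t(H).
\end{equation}

\begin{proof} [Proof of Theorem~\ref{asymp}]
Only the upper bound needs proof. Fix $\e<1/(4t)$; then \eqref{range} eventually holds. Given a $C_k$-free graph $G$, take $H$ from Lemma~\ref{clean} and a set $U$ that satisfies \eqref{markov} and Lemma~\ref{main}(b). By \eqref{lower},
$$(1-2t\e)\big(N_t(G)-20000\e f_t(n)\big) \le f_t(n) + \frac{3n}{\e k}\binom{k-2}{t-1} = (1+o(1))f_t(n).$$
As $\e$ can be arbitrarily small, the theorem follows.
\end{proof}

In the rest of this section, $H$ is as in Lemma~\ref{main} and $L=\lceil 12/\e\rceil$.

\begin{lemma} \label{grow}
Every cycle of length at most $k$ in $H$ has its vertices in a set $Y$ such that $|Y|<k$ and $H[Y]$ has minimum degree at least $\e k$.
\end{lemma}

\begin{proof}
While two consecutive vertices have a common neighbor off the cycle, insert it between them. The length grows by one each time and never equals $k$, so the process stops at a cycle with fewer than $k$ vertices. Its vertex set $Y$ contains all common neighbors of each consecutive pair.
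\end{proof}

\begin{lemma} \label{short}
If two edges of $H$ lie on a common cycle of length at most $\e k/2$, then they lie on a common cycle of length at most $L$.
\end{lemma}

\begin{proof}
Let $Z$ be a shortest cycle through the two edges, and take $Y$ from Lemma~\ref{grow}. Removing the two edges from $Z$ leaves two paths. By minimality, a vertex outside $Z$ has at most three neighbors on each path. Every vertex of $Z$ has at least $\e k/2$ neighbors in $Y\setminus V(Z)$. Hence $|Z|\cdot \e k/2 \le 6k$.
\end{proof}

Call two edges equivalent if they are equal or lie on a common cycle of length at most $L$. This relation is transitive. Indeed, the union of two such cycles with a common edge is 2-connected and has at most $2L \le \e k/2$ vertices, so Lemma~\ref{short} applies to any two of its edges.

\begin{definition}
A \emph{cluster} is the subgraph formed by an equivalence class of edges. Let $I$ be the bipartite graph in which each cluster is joined to the vertices of $H$ that it contains.
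\end{definition}

By Lemma~\ref{short}, every cycle of length at most $\e k/2$ lies in one cluster. So every copy of $K_t$ lies in one cluster, and every cluster has more than $\e k$ vertices. Also, any two vertices of a cluster are joined inside it by a path of length at most $L/2$.

\begin{lemma} \label{forest}
The orders of the clusters sum to at most $n+3n/(\e k)$. If $n \le \e^3k^2/30$, then every cycle of $H$ lies in one cluster.
\end{lemma}

\begin{proof}
Consider a cycle of $I$ through $j$ clusters. In each of them, join its two neighbors on this cycle by a path of length at most $L/2$. These paths are edge-disjoint and form a closed trail. The trail contains a cycle of $H$, which cannot lie in just one of the paths. This cycle has edges in two clusters, so $jL/2>\e k/2$. Thus
\begin{equation} \label{girth}
\text{every cycle of $I$ passes through more than $\e^2k/13$ clusters.}
\end{equation}

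Let there be $m\ge 1$ clusters, with total order $\Sigma$. Define a multigraph $J$ on the clusters as follows: for each vertex $v$ of $H$, link the clusters containing $v$ by a path whose edges are labeled $v$. Then $e(J) \ge \Sigma-n$. A cycle of $J$ has at least two labels. Merging its consecutive edges of equal label gives a closed walk in $I$ that never backtracks, and such a walk contains a cycle. By \eqref{girth}, \eqref{range} and $m \le n^2$, the girth of $J$ therefore exceeds $2\log_2 m+2$. So $J$ has no subgraph of minimum degree at least three, and $e(J) \le 2m \le 2\Sigma/(\e k)$. This gives the first statement.

On a shortest cycle of $I$, non-consecutive clusters are vertex-disjoint. Hence, if $I$ has a cycle, then \eqref{girth} gives at least $\e^2k/30$ disjoint clusters, and $n>\e^3k^2/30$. So for $n\le \e^3k^2/30$ the graph $I$ is a forest. A cycle of $H$ with edges in several clusters would again give a closed walk in $I$ that never backtracks, which is then impossible.
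\end{proof}

\begin{proof} [Proof of Lemma~\ref{main}]
Call the vertices in $U$ blue and the others red. By Chernoff's inequality and \eqref{range}, the following fails with probability at most $n^2\exp(-\e^3k/40)<1/4$:
\begin{equation} \label{red}
\begin{gathered}
\text{any two vertices with at least $\e^2k/5$ common neighbors}\\
\text{have at least $\e^3k/10$ red common neighbors.}
\end{gathered}
\end{equation}
Assume \eqref{red}. We show that no cluster contains a cycle of length at least $k$ on blue vertices. Then (a) follows from Lemma~\ref{forest}. For (b), we apply Theorem~\ref{CC} to the blue part of each cluster and add up using \eqref{super} and Lemma~\ref{forest}.

Suppose that $Z$ is such a cycle. Let $M=\lceil 2/\e\rceil$ and $D=4ML$. Take a subpath $P$ of $Z$ with $k-D$ edges, and let $x,y$ be its ends. Let $H'$ be the graph whose vertices are the red vertices and the vertices of $Z$ not interior to $P$, and whose edges are those edges of $H$ on this set that have a blue end. The other arc of $Z$ joins $x$ to $y$ in $H'$. Let $R$ be a shortest $x$--$y$ path in $H'$.
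\smallskip

Case 1: $R$ has length at most $D$. Then $P\cup R$ is a cycle of length $k-i$ for some $0\le i<D$. By thickness and \eqref{red}, the ends of each edge of $P$ have more than $2D$ red common neighbors. So we can insert distinct red vertices outside $R$ into $i$ edges of $P$. This gives a $C_k$, a contradiction.
\smallskip

Case 2: $R$ has length more than $D$. Let $R'$ be an initial subpath of $R$ that has length $D$ or $D+1$ and ends at a blue vertex. Both ends of $R'$ are on $Z$, and hence in one cluster, so they are joined in $H$ by a path $S$ of length at most $L$. List the vertices of $S$ that lie on $R'$ in their order along $S$. Some two consecutive ones are at distance at least $D/L=4M$ along $R'$. Hence $R'\cup S$ contains a cycle through a subpath of $R'$ of length at least $4M$. This cycle has length at most $D+L+1\le k$; let $Y$ be the set that Lemma~\ref{grow} gives for it.

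No two consecutive vertices of $R$ are red. So the subpath contains $M$ blue vertices at pairwise distance at least three along $R$. Each has at least $\e k$ neighbors in $Y$. Since $M\e k\ge 2k$ and $|Y|<k$, inclusion--exclusion shows that two of them have more than $k/\binom{M}{2} \ge \e^2k/5$ common neighbors. By \eqref{red}, these two are at distance at most two in $H'$. This contradicts the choice of $R$.
\end{proof}

\section{Proof of Theorem~\ref{exact}}
\label{sec:exact}

Fix $3\le t<k$. We call an $n$-vertex graph $G$ a \emph{counter-example} if it is $C_k$-free, $G=G^\circ$, $N_t(G) \ge f_t(n)$, and $G$ has a cycle of length greater than $k$. It is \emph{minimal} if none of its subgraphs with fewer vertices is a counter-example. By Theorem~\ref{CC}, it suffices to show that there is no minimal counter-example with $k \ge C\sqrt n$. A counter-example has $n>k$, so this inequality forces $k>C^2$. We may therefore assume that $k$ is large and that $n\le ck^2$, where $c>0$ is a small absolute constant.

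Note that if $G'$ is a subgraph of a minimal counter-example and has $n'<n$ vertices, then $N_t(G')\le f_t(n')$. Otherwise $(G')^\circ$ would be a counter-example, by Theorem~\ref{CC}. The next two lemmas need no upper bound on $n$.

\begin{lemma} \label{conn}
If $G$ is a minimal counter-example, then $G$ is 2-connected.
\end{lemma}

\begin{proof}
Otherwise $G=G_1\cup G_2$, where $G_1$ and $G_2$ share at most one vertex and have orders $n_1,n_2<n$. By \eqref{super},
$$f_t(n) \le N_t(G_1)+N_t(G_2) \le f_t(n_1)+f_t(n_2) \le f_t(n).$$
So $N_t(G_i)=f_t(n_i)$ for both $i$, and the part that contains the long cycle is a smaller counter-example.
\end{proof}

\begin{lemma} \label{lowdeg}
Let $G$ be a minimal counter-example. Suppose that the vertices of a set $A$ can be deleted one at a time so that each has degree at most $k/8$ when it is deleted. Then $|A|<k/4$.
\end{lemma}

\begin{proof}
Suppose not, and delete the first $j=\lceil k/4\rceil$ of these vertices. The first one lies in a $K_t$, so $t-1 \le k/8$. The number of copies of $K_t$ that are lost is at most
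$$j\binom{\lfloor k/8\rfloor}{t-1} \le \frac{j}{2^{t-1}}\binom{j}{t-1} < \frac{j+1}{t}\binom{j}{t-1} = f_t(j+1).$$
Thus $N_t(G) < f_t(n-j)+f_t(j+1) \le f_t(n)$, a contradiction.
\end{proof}

\begin{definition}
A \emph{near-clique} is a non-empty set of fewer than $k$ vertices that induces a graph of minimum degree at least $0.99k$.
\end{definition}

\begin{lemma} \label{near}
There is an absolute constant $0<c\le 1/500$ such that the following holds for all large $k$ and all $3\le t<k$. If $k \le n \le ck^2$, then every $n$-vertex $C_k$-free graph $G$ with $N_t(G)\ge f_t(n)$ has a near-clique.
\end{lemma}

The proof of Lemma~\ref{near} combines Lemma~\ref{main} with a convexity argument, and we defer it to the end of the section. We also need a theorem of Bondy (see also \cite{Br}).

\begin{theorem} [\cite{Bon}] \label{bondy}
An $n$-vertex graph with more than $n^2/4$ edges has cycles of all lengths from $3$ to the length of its longest cycle.
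\end{theorem}

\begin{proof} [Proof of Theorem~\ref{exact}]
Let $G$ be a minimal counter-example with $n\le ck^2$, and let $B$ be a near-clique in $G$. Our aim is to show that few vertices lie outside $B$. Let $m=\lceil 0.01k\rceil$.

Call a cycle \emph{good} if it has an edge inside $B$ and at most $k/10$ edges with exactly one end in $B$. If a good cycle $Z$ misses part of $B$, then some vertex of $B$ can be inserted into an edge of $Z$ inside $B$. To see this, note that each vertex of $B$ has fewer than $0.01k$ non-neighbors in $B$. If $Z$ has at most $k/2$ vertices in $B$, then the ends of any such edge have a common neighbor in $B\setminus V(Z)$. Otherwise $Z$ has at least $0.45k$ edges inside $B$, and any vertex of $B\setminus V(Z)$ is adjacent to both ends of one of them. The new cycle is again good. Since $|B|+m>k$ and $G$ is $C_k$-free, we conclude that
\begin{equation} \label{good}
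\text{no good cycle of length at most $k$ has $m$ or more vertices outside $B$.}
\end{equation}

Let $X$ be the set of vertices outside $B$ that have at least $0.05k$ neighbors in $B$. Suppose that $x_1,\dots,x_m\in X$ are distinct. We can greedily pick distinct vertices $a_i,b_i,c_i\in B$ such that $a_1x_1b_1c_1\cdots a_mx_mb_mc_m$ is a cycle. This contradicts \eqref{good}, so $|X|<0.01k$.

Next, we claim that $G-B$ has no cycle of length at least $0.04k$. Suppose that it has one. By Lemma~\ref{conn}, two disjoint paths join this cycle to $B$. Using the longer arc between them, we obtain a path $xp_1\cdots p_sy$ with distinct $x,y\in B$, all $p_i\notin B$, and $s\ge m$. Delete $B\setminus\{y\}$ and $p_1,\dots,p_{m-1}$ from $G$, and let $R$ be a shortest $p_m$--$y$ path in the remaining graph $G'$.

A vertex of $R$ outside $X\cup\{y\}$ that has degree more than $k/8$ in $G$ has degree at least $0.06k$ in $G'$. Every vertex of $G'$ has at most three neighbors on $R$, so there are at most $3n/(0.06k)\le k/10$ such vertices. By Lemma~\ref{lowdeg}, fewer than $k/4$ vertices of $G$ have degree at most $k/8$. Hence $R$ has fewer than $k/2$ vertices. Follow $xp_1\cdots p_m$, then $R$, and return to $x$ through a common neighbor of $x$ and $y$ in $B$. This cycle contradicts \eqref{good}, and the claim follows.

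By the claim, every non-empty subgraph of $G-B$ has a vertex of degree at most $0.04k$. So we can delete the vertices outside $B\cup X$ one at a time, each having degree at most $0.04k+0.05k+|X|<k/8$ when it is deleted. Lemma~\ref{lowdeg} now gives $n< |B|+|X|+k/4<1.26k$. Therefore $e(G)\ge (0.99k)^2/2>n^2/4$. Since $G$ has a cycle longer than $k$, Theorem~\ref{bondy} gives a $C_k$, a contradiction.
\end{proof}

It remains to prove Lemma~\ref{near}. For bounded $t$, we derive a stability version of Theorem~\ref{CC} from the following result of Luo.

\begin{theorem} [\cite{Luo}] \label{Luo}
Let $n\ge k\ge 5$. If $G$ is a 2-connected $C_{\ge k}$-free graph on $n$ vertices, then $N_t(G)\le \binom{k-a}{t}+(n-k+a)\binom{a}{t-1}$ for $a=2$ or for $a=\lfloor\frac{k-1}{2}\rfloor$.
\end{theorem}

\begin{lemma} \label{stab}
For every $t\ge 3$ there is $0<\delta_t<1$ such that the following holds for all large $k$. If $G$ is a $C_{\ge k}$-free graph on $n\ge k$ vertices with no near-clique, then $N_t(G)\le(1-\delta_t)f_t(n)$.
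\end{lemma}

\begin{proof}
Let $\varphi(z)=\lfloor z\rfloor+(z-\lfloor z\rfloor)^t$, $u=(k-2)^t/t!$, and $x=(n-1)/(k-2)\ge 1$. Then $f_t(n)=(1+o(1))\varphi(x)u$ as $k\to\infty$, uniformly in $n$. Let $\gamma=10^{-8}/t$, and fix $y\in(1-\gamma,1)$ with $y^t>\max\{7/8,\,1/(1+\gamma^t)\}$.

Let the blocks $G_i$ of $G$ have orders $n_i$, and put $x_i=(n_i-1)/(k-2)$, so that $\sum_i x_i\le x$. We claim that
\begin{equation} \label{block}
N_t(G_i)\le y^t\varphi(x_i/y)\,u.
\end{equation}
Since $t\ge 3$, the AM--GM inequality gives $\binom{n_i}{t}\le x_i^tu$. This proves \eqref{block} when $x_i\le y$. For $x_i>y$, it is enough to show that $N_t(G_i)\le y^t\max\{1,\varphi(x_i)\}u$.
\smallskip

Case 1: $y<x_i\le 1+\gamma$. Suppose that $N_t(G_i)>y^tu$. Then the proportion of $t$-sets in $G_i$ that are cliques is at least $(y/(1+\gamma))^t\ge 1-10^{-7}$, and the edge density of $G_i$ is at least as large. So all but $10^{-4}n_i$ vertices have at most $10^{-3}n_i$ non-neighbors in $G_i$. Any $\lceil 0.995k\rceil$ of these vertices form a near-clique, a contradiction.
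\smallskip

Case 2: $x_i>1+\gamma$. Now $n_i\ge k$, and Theorem~\ref{Luo} applies. Note that $\varphi(x_i)\ge\max\{1+\gamma^t,x_i/2\}$. The bound for $a=2$ is at most $(1+o(1)x_i)u\le y^t\varphi(x_i)u$. The other bound is
$$\left(2^{-t}+t2^{1-t}(x_i-1/2)+o(1)x_i\right)u.$$
Write $x_i=p+z$ with $p=\lfloor x_i\rfloor\ge 1$. The function $z^t$ lies above its tangent at $1/2$, and $t2^{1-t}\le 3/4$. Hence
$$2^{-t}+t2^{1-t}(x_i-1/2)\le z^t+\tfrac34p\le\tfrac78\varphi(x_i),$$
and \eqref{block} follows.
\smallskip

Split each $x_i$ into parts equal to $y$ and one smaller remainder. The sum of the $t$-th powers of these parts is $y^t\varphi(x_i/y)$. So \eqref{block} and Karamata's inequality give $N_t(G)\le y^t\varphi(x/y)u$. The splitting of $x$ into parts equal to $1$ majorizes its splitting into parts equal to $y$, and the two differ because $x\ge 1$. By strict convexity, $y^t\varphi(x/y)/\varphi(x)<1$. This ratio is continuous on $[1,\infty)$ and tends to $y^{t-1}<1$ as $x\to\infty$, so its supremum is less than $1$.
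\end{proof}

\begin{proof} [Proof of Lemma~\ref{near}]
Choose $t_0$ such that $3t\cdot 0.999^{t-1}<1/2$ for all $t\ge t_0$. Let $\delta=\min_{3\le t<t_0}\delta_t$, $\e=\delta/(10^5t_0)$ and $c=\e^3/30$. For large $k$, condition \eqref{range} holds. Lemma~\ref{clean} gives a thick subgraph $H$ with $N_t(H)\ge(1-\delta/4)f_t(n)$. Let $U$ be the random set of Lemma~\ref{main}.
\smallskip

Case 1: $t<t_0$. Choose $U$ such that \eqref{markov} holds and $H[U]$ is $C_{\ge k}$-free. Then $N_t(H[U])\ge(1-\delta/2)f_t(n)$. After adding isolated vertices to restore the order to $n$, we get a near-clique from Lemma~\ref{stab}.
\smallskip

Case 2: $t\ge t_0$. If every non-empty subgraph of $H$ had a vertex of degree at most $0.998k$, then \eqref{lower} would give
$$N_t(H)\le n\cdot 0.999^{t-1}\binom{k-2}{t-1}\le 3t\cdot 0.999^{t-1}f_t(n)<\tfrac12f_t(n).$$
So some subgraph of $H$ has minimum degree more than $0.998k$. By Chernoff's inequality, with probability $1-o(1)$ each of its vertices has at least $0.996k$ of its neighbors in $U$. Thus, by Lemma~\ref{main}(a), $G$ has a $C_{\ge k}$-free subgraph $F$ of minimum degree at least $0.996k$.

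We finish with a P\'osa rotation. Let $v_1\cdots v_s$ be a longest path in $F$, and let $S=\{v_i: i\le k-1\}$. All neighbors of $v_1$ in $F$ lie on the path, and hence in $S$. If $v_i$ is such a neighbor, then $v_{i-1}\cdots v_1v_i\cdots v_s$ is a longest path with the same initial set $S$. So all neighbors of $v_{i-1}$ in $F$ lie in $S$ as well. These vertices $v_{i-1}$ form a set $B\subseteq S$ with $|S\setminus B|<0.004k$. Thus $F[B]$ has minimum degree at least $0.992k$, and $B$ is a near-clique.
\end{proof}

\section{Proof of Theorem~\ref{consec} and Corollary~\ref{mod}}
\label{sec:mod}

Theorem~\ref{exact} handles small $n$. For large $n$, we bound the number of edges and convert this bound to cliques through neighborhoods, as in \cite{CC}. We use two known results. The second strengthens a theorem of Gao, Huo, Liu and Ma \cite{GHLM}.

\begin{theorem} [\cite{EG,Luo}] \label{linear}
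Let $b\ge 3$ and $s\ge 2$. A $C_{\ge b}$-free graph on $d\ge 1$ vertices has at most $\frac{d-1}{b-2}\binom{b-1}{s}$ copies of $K_s$.
\end{theorem}

\begin{theorem} [\cite{COY}] \label{COY}
Let $x,y,z$ be vertices of a 2-connected graph of order at least four, with $x\ne y$. If all other vertices have degree at least $j+1$, then there are $j$ paths from $x$ to $y$ whose lengths form an arithmetic progression with common difference one or two.
\end{theorem}

Call a vertex set $B$ \emph{$p$-flexible} if $|B|\ge 2$ and any two of its vertices are joined in $G[B]$ by paths of $p$ consecutive lengths.

\begin{lemma} \label{degen}
Let $G$ be a 2-connected graph whose cycle lengths do not include $k$ consecutive integers. If $B$ is $p$-flexible and $2\le p\le k-2$, then every non-empty subgraph of $G-B$ has a vertex of degree at most $k-p+1$.
\end{lemma}

\begin{proof}
Let $j=k-p+1$, and suppose that some subgraph of $G-B$ has minimum degree at least $j+1$. Let $Q$ be one of its end-blocks. All but at most one vertex of $Q$ have degree at least $j+1$ in $Q$. Take two disjoint paths from $V(Q)$ to $B$ with interiors outside both sets, and apply Theorem~\ref{COY} to their ends in $Q$. Combining the resulting paths with those in $G[B]$ gives cycles of $p+j-1=k$ consecutive lengths, a contradiction.
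\end{proof}

A \emph{wheel} consists of a cycle (its rim) and one further vertex (its hub) adjacent to the whole cycle.

\begin{lemma} \label{wheel}
Let $k$ be large, and let $G$ be a $C_k$-free graph containing a wheel on $b>k/3$ vertices. Then there is an $(h-6)$-flexible set $B$ of some size $h$ with $b\le h<k$, such that every vertex outside $B$ has fewer than $h/2+2$ neighbors in $B$.
\end{lemma}

\begin{proof}
A wheel has cycles of all lengths up to its order, so $b<k$. Start with $B$ equal to the vertex set of the wheel. While $|B|<k$ and some outside vertex has at least $|B|/2+2$ neighbors in $B$, add it to $B$. Let $\lambda(v)=0$ on the wheel, $\lambda(v)=1$ for the first $b$ added vertices, and $\lambda(v)=2$ for the later ones. Since $k<3b$, each added vertex has at least two neighbors with a smaller value of $\lambda$.

We claim that at every stage, any distinct $x,y\in B$ are joined in $G[B]$ by paths of all lengths from $2+\lambda(x)+\lambda(y)$ to $|B|-1$. In the wheel, this is clear if $x$ or $y$ is the hub. Otherwise, take disjoint clockwise arcs of the rim that start at $x$ and $y$, and join their other ends through the hub. Now suppose that $v$ is added. It has two consecutive neighbors on every Hamilton path of the old set, which proves the claim for old pairs. For a pair $v,y$, first step from $v$ to a neighbor other than $y$ with a smaller value of $\lambda$. This proves the claim.

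Applied to two adjacent vertices, the claim gives a cycle of length $|B|$. So the process stops with $|B|<k$, and the final set has the required properties.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{consec}]
The hypotheses pass to subgraphs. So it suffices to rule out a minimal counter-example $G$, in the sense of Section~\ref{sec:exact}, that satisfies them. By Lemma~\ref{conn}, $G$ is 2-connected. By Theorem~\ref{exact}, $n>k^2/C^2\ge 1000k$. Put $T=\frac{n}{k-2}\binom{k-1}{t}$. Then $N_t(G)\ge f_t(n)\ge T-\binom{k-1}{t}\ge 0.999T$.

Let $b$ be the least integer with $b\ge\lfloor k/3\rfloor$ such that no wheel in $G$ has more than $b$ vertices. Then $b<k$, and every neighborhood induces a $C_{\ge b}$-free graph. Applying Theorem~\ref{linear} with $s=t-1$ to each neighborhood, we get
\begin{equation} \label{convert}
N_t(G)\le\frac{2e(G)}{t(b-2)}\binom{b-1}{t-1}\le\frac{2e(G)}{n}\cdot\frac{b-1}{(k-1)(k-3)}\cdot T,
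\end{equation}
where the second step uses $\binom{b-2}{t-2}\le\frac{b-2}{k-3}\binom{k-3}{t-2}$. Below, the terms $o(1)$ depend only on $k$.
\smallskip

Case 1: $b=\lfloor k/3\rfloor$. A triangle is 2-flexible, so Lemma~\ref{degen} gives $e(G)\le(k+2)n$. By \eqref{convert}, $N_t(G)\le(2/3+o(1))T$, a contradiction.
\smallskip

Case 2: $b>k/3$. Take $B$ and $h$ from Lemma~\ref{wheel}. By Lemma~\ref{degen}, the vertices outside $B$ can be deleted one at a time, each having degree at most $d=k-h/2+9$ when it is deleted. In particular, $e(G)\le dn$. If $h\le 0.9k$, then \eqref{convert} and $b\le h$ give
$$N_t(G)\le\left(\frac hk\left(2-\frac hk\right)+o(1)\right)T\le(0.99+o(1))T,$$
a contradiction. If $h>0.9k$, then $d\le 0.56(k-2)$, and
$$N_t(G)\le\binom{k-1}{t}+n\cdot 0.56^{t-1}\binom{k-2}{t-1}\le\left(0.001+t\cdot 0.56^{t-1}\right)T<0.95T,$$
again a contradiction.
\end{proof}

\begin{proof} [Proof of Corollary~\ref{mod}]
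A graph with no cycle of length $i$ modulo $m$ is $C_k$-free, and its cycle lengths do not include $m$ consecutive integers. As $m\le k$, Theorem~\ref{consec} gives the upper bound. The smallest possible cycle length in this residue class is $k$, so the extremal graphs of Theorem~\ref{CC} attain it.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

We have not optimized the constant $C$ in Theorem~\ref{exact}, and it would be interesting to find the smallest $n$ for which $\ex(n,K_t,C_k)>f_t(n)$. In Theorem~\ref{asymp}, the range of $k$ between $\log n/\log\log n$ and $\log n$ remains open.

Our proof of Corollary~\ref{mod} needs a large modulus, and we do not know whether the case $i=0$ holds for every $m\ge 4$. One can also forbid the lengths congruent to $k$ modulo $m$ for some $k<m$. The ring of cliques from the introduction shows that the maximum can exceed $f_t(n)$ once $m\ge k^2$. Is it equal to $f_t(n)$ for all $n$ whenever $k<m\le ck^2$, for a small absolute constant $c>0$?

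\end{document}
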